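\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Heavy Traffic Queue Length Distribution in an Input-Queued Switch:\\ Uniqueness, General Variances and the Sharp Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jhunjhunwala and Maguluri derived a functional equation for the heavy-traffic queue length distribution of the $n\times n$ input-queued switch. Assuming equal arrival variances and a uniqueness conjecture for this equation, they expressed the limit through $2n$ independent exponential random variables. We settle the conjecture for all $n$ and all variances. As printed it fails for two elementary reasons. Once these are removed, it holds in the full class of bounded holomorphic functions. We also prove that, for all variances and every policy with state space collapse, the scaled queue length vector converges to the stationary law of a normally reflected Brownian motion. The error is $O(\eps\log(1/\eps))$ in every Wasserstein distance when the variances converge at rate $O(\eps)$, and this order is optimal for the class of policies. In particular, the exponential formula holds unconditionally for equal variances. For $n\ge3$, no formula of its type holds for any other variances.
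\end{abstract}

\section{Introduction}

The steady state of a stochastic processing network can rarely be computed exactly. One therefore studies it in heavy traffic, where the load is $1-\eps$ and the queue length vector $q$ is scaled by $\eps$. With a single bottleneck, that is, under Complete Resource Pooling (CRP), $\eps q$ concentrates on a ray and has an exponential limit. Without CRP, State Space Collapse (SSC) occurs onto a cone of higher dimension, and the limit is much harder to identify.

The input-queued switch is the standard example without CRP. Jhunjhunwala and Maguluri \cite{JM} showed that the Laplace transform of its limit satisfies a functional equation, and they found a solution when the arrival variances are equal. Their distributional result \cite[Theorem 4]{JM} is conditional on the uniqueness of that solution \cite[Conjecture 1]{JM}. The survey \cite{survey} of July 2026 still presents this as a conjecture. We ask: \emph{does the equation determine the limit, what is the limit for general variances, and how fast is it approached?}

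\subsection{Main Contribution}

\subsubsection{The functional equation}
Theorem \ref{thm:unique} shows that the equation has exactly one normalized solution among bounded holomorphic functions whose boundary terms depend only on the variables of their own faces. The boundary terms are determined up to a component that does not enter the equation. Neither qualification can be dropped (Remark \ref{rem:false}). We do not assume that the functions are transforms of measures, whether positive or signed.

\subsubsection{The limiting distribution}
Theorem \ref{thm:limit} identifies the limit for arbitrary variances and gives a rate of convergence, under a hypothesis weaker than SSC. Theorem \ref{thm:exp} makes the formula of \cite{JM} unconditional and, for $n\ge3$, finds its exact range of validity. Theorem \ref{thm:sharp} shows that the rate cannot be improved. Table \ref{tab} compares these results with \cite{JM}.

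\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & \cite{JM} & This paper\\
\midrule
Uniqueness for the switch & conjectured & proved, in corrected form\\
Limit, equal variances & conditional & unconditional\\
Limit, general variances & open & stationary reflected Brownian motion\\
Convergence & in distribution & Wasserstein, sharp order $\eps\log(1/\eps)$\\
\bottomrule
\end{tabular}
\caption{Results for the $n\times n$ switch.}\label{tab}
\end{table}

\subsection{Outline of our method}

In the Euclidean geometry of the collapse subspace, unused service pushes the queue vector along the normals of the limiting cone. The projected queue process thus solves a normal reflection problem whose faces are displaced by the collapse error. This problem is Lipschitz in the displacement, which lets us couple the stationary switch with a reflected Brownian motion.

For uniqueness, we view a bounded holomorphic solution as the transform of a Schwartz distribution, and we test it against a smoothed transition semigroup. The main work is to show that the boundary error tends to zero in the $L^1$ norm of its Fourier transform.

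\subsection{Related Work}

Maguluri and Srikant \cite{MS} proved SSC for MaxWeight and found the limiting mean of the total queue length. Extensions appear in \cite{HM,JM2}, and \cite{HVM} gives logarithmic error bounds for certain linear combinations of means. Kang and Williams \cite{KW} obtained a reflected Brownian motion as the process-level limit of the MaxWeight workload. The limiting process is thus due to them. Theorem \ref{thm:limit} adds the steady-state limit, the general class of policies and the rate. Exponential stationary densities of reflected Brownian motions are classical \cite{HW}.

The functional equation is a transformed Basic Adjoint Relationship (BAR). In two dimensions it is solved in \cite{FR}. For probability measures, the BAR characterizes stationarity in great generality \cite{KR}. The work closest to Theorem \ref{thm:unique} is that of Lu and Zhu \cite{LZ}. They prove uniqueness among finite signed measures for Harrison--Reiman data in an orthant, and show that it can fail for other reflection matrices. We borrow their one-sided smoothing and their scheme of first proving invariance and then treating the boundary stratum by stratum. Their theorem does not apply here: our cone has $n^2$ facets in dimension $2n-1$, and our solutions are not known in advance to be measures, even locally.

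Lipschitz continuity of normal reflection in a polyhedron is known \cite{DI}, also for moving faces \cite{KV}. Lemma \ref{lem:lip} is a version of these results, and its Lyapunov function follows that literature. Related pathwise bounds for MaxWeight are in \cite{STG}. Products of projections as derivatives of reflected flows appear in \cite{LR}. We also use coupling by change of measure \cite{ATW} and the wedge harmonic function of \cite{VW}.

\subsection{Basic Notations}

Queues are indexed by $k=(i,j)\in\{1,\dots,n\}^2$, with $n\ge2$. The unit vectors of $\R^{n^2}$ are $e_k$, and $\one$ is the all-ones vector. The product $\ip\cdot\cdot$ is bilinear, also on complex vectors, and it also denotes the action of a distribution. We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for a ball, and $\Pi_E$ for orthogonal projection onto $E$. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\cW_p$ is the Wasserstein distance of order $p$. Positive constants $c,C$ may change from line to line. They may depend on the model, but not on the small parameters $\eps$ and $\tau$.

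\section{Input-queued switch}

\subsection{Input-queued switch model}

We use the model of \cite{JM}. The queues evolve by
\[
q(t+1)=[q(t)+a(t)-s(t)]^+=q(t)+a(t)-s(t)+u(t).
\]
The schedule $s(t)$ is a permutation matrix, chosen as a possibly randomized function of $q(t)$. The unused service $u_k(t)$ is $0$ or $1$, and $u_k(t)=1$ forces $q_k(t)=q_k(t+1)=0$.

Arrivals take values in $\{0,\dots,a_{\max}\}$, are independent across queues, and are i.i.d.\ in time. Their mean is $\lambda=(1-\eps)\nu$, where $\nu$ is doubly stochastic with positive entries. Their variances satisfy $\sigma_k^2(\eps)\to\sigma_k^2$, and we put
\[
\Delta_\eps=\max_k|\sigma_k^2(\eps)-\sigma_k^2|.
\]
Integrality gives $\sigma_k^2\ge\nu_k(1-\nu_k)>0$. For Bernoulli arrivals, $\Delta_\eps=O(\eps)$. We write $q$ for the stationary queue vector and $q^+$ for its successor.

\subsection{State space collapse}

Let $(\mathbf Bw)_{ij}=w_i+w_{n+j}$ and $\cS=\mathbf B\R^{2n}$, a space of dimension $d=2n-1$. Put
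\[
\cK=\mathbf B\R^{2n}_+=\{x\in\cS:x\ge0\},\qquad F_k=\{x\in\cK:x_k=0\}.
\]
Let $P=\Pi_\cS$, $x_\|=Px$ and $x_\perp=x-Px$. The entries of $P$ are
\begin{equation}\label{eq:P}
P_{ij,i'j'}=(\delta_{ii'}+\delta_{jj'})/n-1/n^2 .
\end{equation}
The vector $v_k=Pe_k$ satisfies $\ip{v_k}x=x_k$ for $x\in\cS$, so it is an inward normal to $F_k$. With $b=\one/n$, we have $P\nu=Ps=b$ for every schedule $s$. Hence
\begin{equation}\label{eq:proj}
q_\|^+=q_\|+P(a-\lambda)-\eps b+\sum_ku_kv_k .
\end{equation}
Since $q_\|+|q_\perp|\one\in\cK$, we also have $|q_\perp|\le\dist(q,\cK)\le(n+1)|q_\perp|$.

\begin{definition}
A stable policy achieves \emph{SSC} if $\E e^{\theta_0\dist(q,\cK)}\le C$ for some $\theta_0>0$ and all small $\eps$. It achieves \emph{weak SSC} if $\E e^{\theta_0|q_\perp|}\le C/\eps$ for some $\theta_0>0$ and all small $\eps$.
\end{definition}

The first condition is the hypothesis of \cite{JM}. It holds for MaxWeight \cite{MS} and for the policies of \cite{JM2}.

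\subsection{The limiting process and the functional equation}

Let $W$ be a Brownian motion in $\cS$ with covariance $\Gamma=P\operatorname{diag}(\sigma_k^2)P$, which is nondegenerate on $\cS$. Every continuous path starting in $\cK$ has a unique normal reflection in $\cK$ \cite{Tanaka}. For $x\in\cK$, this defines
\[
Z^x_t=x+W_t-bt+\sum_kv_kY_k(t)\in\cK ,
\]
where $Y_k$ is continuous, nondecreasing, starts at $0$, and increases only when $Z^x\in F_k$. Let $T_t$ be the semigroup of $Z$. Put $\cA=\frac12\operatorname{tr}(\Gamma\nabla^2)-\ip b\nabla$ and $\partial_k=\ip{v_k}\nabla$.

By Lemma \ref{lem:erg} below, $Z$ has a unique stationary law $\pi_0$, with all moments finite. Define the boundary measures $\eta_k=\E_{\pi_0}\int_0^11\{Z_t\in\cdot\}\,dY_k(t)$. Since $\ip\one{v_k}=1$, stationarity of $\ip\one Z$ shows that their masses sum to $n$.

On $\Theta=\{\theta\in\cS+i\cS:\operatorname{Re}\mathbf B^T\theta\le0\}$, the functional equation of \cite[Theorem 3]{JM} reads
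\begin{equation}\label{eq:FE}
\Big(\frac12\sum_k\sigma_k^2\theta_k^2-\ip b\theta\Big)L(\theta)+\sum_k\theta_kM_k(\theta)=0 .
\end{equation}
It\^o's formula for $e^{\ip\theta x}$ shows that the Laplace transforms $(L^0,M^0)$ of $(\pi_0,(\eta_k))$ solve \eqref{eq:FE}.

\begin{definition}
A pair $(L,M)$ is \emph{admissible} if $L$ and all $M_k$ are bounded and holomorphic in the interior of $\Theta$, and each $M_k$ is constant in the direction $v_k$.
\end{definition}

In the variables $\psi=\mathbf B^T\theta$, the last condition says that $M_{ij}$ does not involve $\psi_i$ or $\psi_{n+j}$. The boundary terms of the switch have this property \cite[Appendix B.2]{JM}, and the two-variable uniqueness lemma of \cite{JM} assumes its analogue. It holds for the transform of any finite measure on $F_k$.

\subsection{Results for the input-queued switch}

\begin{theorem}[Uniqueness]\label{thm:unique}
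For every $n\ge2$ and all positive variances, every admissible solution of \eqref{eq:FE} satisfies $(L,PM)=z\,(L^0,PM^0)$ for some $z\in\mathbb C$. In particular, $L(0)=1$ forces $L=L^0$ and $PM=PM^0$.
\end{theorem}

\begin{remark}\label{rem:false}
Conjecture 1 of \cite{JM} asserts uniqueness of $(L,M)$ without the condition on the directions $v_k$. This fails for two reasons. First, multiplying a solution by $e^{\ip\theta\one}$ gives another bounded holomorphic solution with the same value at $0$. Second, one may add to $M$ the constant vector $e_{11}+e_{22}-e_{12}-e_{21}$, which is orthogonal to $\cS$. Theorem \ref{thm:unique} is the conjecture with these two obstructions removed.
\end{remark}

\begin{theorem}[Limiting distribution]\label{thm:limit}
Under any policy with weak SSC, for every $p\ge1$ and all small $\eps$,
\[
\tfrac15\eps\le\cW_p(\eps q,\pi_0)\le C_p\big(\eps\log(1/\eps)+\Delta_\eps\log(1/\Delta_\eps)\big),
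\]
where the last term is $0$ if $\Delta_\eps=0$. In particular, $\eps q$ converges to $\pi_0$ in distribution and in all moments.
\end{theorem}

Thus the limit exists for all variances, does not depend on the policy, and is characterized by \eqref{eq:FE}. The next result says when it has the form found in \cite{JM}.

\begin{theorem}[Representation by exponentials]\label{thm:exp}
\leavevmode
\begin{enumerate}
\item[(a)] If $\sigma_k^2=\sigma^2$ for all $k$, then $\pi_0$ has density proportional to $e^{-2\ip bx/\sigma^2}$ on $\cK$. Equivalently, it is the law of
\[
\Big(\Upsilon_i+\Upsilon_{n+j}-2\min_{1\le l\le2n}\Upsilon_l\Big)_{i,j},
\]
where $\Upsilon_1,\dots,\Upsilon_{2n}$ are independent exponentials of mean $\sigma^2/2$.
\item[(b)] If $n\ge3$ and the variances are not all equal, then $\pi_0$ does not have a bounded density. It is not the law of any piecewise affine function, with finitely many pieces, of finitely many independent exponentials.
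\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness of the rate]\label{thm:sharp}
For every $n\ge2$, consider Bernoulli arrivals of rate $(1-\eps)/n$. There is a policy, not depending on $\eps$, that achieves SSC and satisfies $\cW_1(\eps q,\pi_0)\ge\eps\log(1/\eps)$ for all small $\eps$.
\end{theorem}

\section{Essential lemmas and proof outline}

Two lemmas are used throughout. They are proved in Appendix \ref{app:ess}.

\begin{lemma}[Reflection with displaced faces]\label{lem:lip}
Let $\delta\ge0$. For $m=1,2$, let $x^m=\xi^m+\sum_kv_ky_k^m$ on $[0,t]$, where $\xi^m$ is continuous in $\cS$ and $y_k^m$ is continuous and nondecreasing from $0$. Suppose that $x_k^m\ge-\delta$, and that $y_k^m$ increases only when $x_k^m\le\delta$. Then
\[
\sup|x^1-x^2|\le C\big(\delta+\sup|\xi^1-\xi^2|\big),
\]
where $C$ depends only on $n$. If $\delta=0$ and $\xi^1-\xi^2$ is constant, then $|x^1-x^2|$ is nonincreasing. The same statements hold when $k$ ranges over a subset of the queues.
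\end{lemma}

Comparison with a constant path gives
\begin{equation}\label{eq:move}
|Z_t^x-x|\le C\sup_{t'\le t}|W_{t'}-bt'| .
\end{equation}

\begin{lemma}[Ergodicity]\label{lem:erg}
The process $Z$ has a unique stationary law $\pi_0$. It has full support in $\cK$, and every nonzero linear functional on $\cS$ has a density under it. For each small $c>0$, there are $c',C>0$ such that $\int e^{c|y|}\pi_0(dy)\le C$ and
\[
\int e^{c|y|}\,|T_t(x,\cdot)-\pi_0|(dy)\le Ce^{c|x|-c't},\qquad t\in\mathbb N .
\]
The constants are uniform when the variances range over a compact subset of $(0,\infty)^{n^2}$.
\end{lemma}

The proof of Theorem \ref{thm:unique} (Appendix \ref{app:unique}) has three steps. We first show that the distribution with transform $L$ is a $T_1$-invariant measure whose local mass vanishes at infinity. An induction over the faces of $\cK$ then shows that this measure is finite, and hence a multiple of $\pi_0$. Finally, we recover $PM$.

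Theorem \ref{thm:limit} (Appendix \ref{app:limit}) applies Lemma \ref{lem:lip} to \eqref{eq:proj} over $O(\eps^{-2}\log(1/\eps))$ slots. Theorem \ref{thm:exp}(b) (Appendix \ref{app:exp}) finds a face of codimension two at which mass accumulates. Theorem \ref{thm:sharp} (Appendix \ref{app:sharp}) uses a version of MaxWeight with a logarithmic bias towards one nearly empty queue.

\section{Discussion \& Future work}

\subsection{The rate for MaxWeight itself}
The order $\eps\log(1/\eps)$ is optimal over the policies with SSC. For MaxWeight with $\Delta_\eps=O(\eps)$, our bounds place the error between $c\eps$ and $C\eps\log(1/\eps)$, and we do not close this gap. We have also not tracked the dependence of the constants on $n$.

\subsection{Formulas for unequal variances}
For unequal variances we characterize $\pi_0$ but give no closed form. Theorem \ref{thm:exp}(b) excludes formulas of the type in \cite{JM} when $n\ge3$, but it does not exclude integral formulas like those of \cite{FR}. For $n=2$, its proof covers all unequal variances except the family $\sigma_{11}=\sigma_{22}$, $\sigma_{12}=\sigma_{21}$.

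\appendix

\section{Proofs of the essential lemmas}\label{app:ess}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
Fix $r>2\delta+\sup|\xi^1-\xi^2|$ and put $z=r^{-1}\sum_kv_k(y_k^1-y_k^2)$. If $z_k>1$, then $x_k^1>\delta$, so $y_k^1$ is locally constant. If $z_k<-1$, then $y_k^2$ is locally constant.

Let $E$ range over $\cS$ and all intersections of the hyperplanes $\cS\cap v_k^\perp$. Let $\gamma$ be the least nonzero value of $|\Pi_Ev_k|$. Define
\[
c_d=0,\qquad c_{j-1}=c_j+\gamma^{-2}(2+\sqrt{c_j})^2,\qquad H(z)=\max_E\big(|\Pi_Ez|^2+c_{\dim E}\big).
\]
Suppose that $E$, of dimension $j$, attains the maximum. Comparison with $\cS$ gives $|z-\Pi_Ez|\le\sqrt{c_j}$. If $\Pi_Ev_k\ne0$, comparison with $E\cap v_k^\perp$ gives $|(\Pi_Ez)_k|\ge2+\sqrt{c_j}$. Then $|z_k|\ge2$, and $z_k$ has the sign of $(\Pi_Ez)_k$. Therefore
\[
d|\Pi_Ez|^2=2r^{-1}\sum_k(\Pi_Ez)_k\,d(y_k^1-y_k^2)\le0
\]
in a neighborhood of any time at which $E$ is a maximizer. Near a given time, only the maximizers at that time affect $H$. So $H(z)$ is nonincreasing, and $|z|^2\le H(z)\le H(0)\le c_0$. This proves the bound.

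In the second statement, $d|x^1-x^2|^2=-2\sum_k(x_k^2\,dy_k^1+x_k^1\,dy_k^2)\le0$. Both arguments apply to any subset of the queues.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:erg}]
Let $V(x)=\exp(c\sqrt{1+|x|^2})$. Its gradient is parallel to $x$, so $\partial_kV=0$ on $F_k$. Since $\ip bx\ge|x|/n$ on $\cK$, we have $\cA V\le-c'V+C$ for small $c$.

A segment in $\cK$ is its own reflection. By Lemma \ref{lem:lip}, $Z$ therefore follows a segment from its starting point to any given interior point, with any prescribed accuracy, with positive probability. This is uniform over compact sets of starting points. Use this on $[0,\frac12]$, and then use the density of Brownian motion killed outside an interior ball. We obtain a minorization of $T_1$ on every compact set.

Harris' theorem (geometric drift and minorization on sublevel sets imply geometric convergence in the $V$-norm \cite{MT}) gives the estimates, with the stated uniformity. The same path argument gives full support. A nonzero linear functional of $Z$ is a continuous semimartingale whose quadratic variation is a positive multiple of $t$. By the occupation time formula, its stationary law has a density.
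\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{app:unique}

For $g(x)=\int\check g(\xi)e^{i\ip\xi x}d\xi$, let $\|g\|_A=\int|\check g|$. This norm is invariant under invertible affine changes of variables. For $g$ supported in a fixed ball, $\|g\|_A\le C\|g\|_{C^d}$. A \emph{pseudomeasure} is a distribution $\Lambda$ with $|\ip\Lambda g|\le C\|g\|_A$.

By the Paley--Wiener--Schwartz theorem \cite[Section 7.4]{Hor}, a bounded holomorphic function on the interior of $\Theta$ is the Laplace transform of a pseudomeasure supported in $\cK$. Let $\mu$ and $m_k$ correspond to $L$ and $M_k$. Since $M_k$ is constant along $v_k$, we have $x_km_k=0$, so $m_k$ is supported in $F_k$. Equation \eqref{eq:FE} becomes
\begin{equation}\label{eq:BAR}
\ip\mu{\cA g}+\sum_k\ip{m_k}{\partial_kg}=0\qquad\text{for all Schwartz functions }g .
\end{equation}

\subsection{Contraction near a facet}

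\begin{lemma}\label{lem:contr}
There is $\alpha\in(0,1]$ with the following property. If $\tau$ is small, $0<\delta\le\tau\le t$, the points $x$ and $x+\delta v_k$ lie in $\cK$, and $x_k\le2\tau$, then
\[
\|Z_t^{x+\delta v_k}-Z_t^x\|_2\le C\tau^\alpha\delta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} [Localization] Put $\beta=1/(2n^2+4)$. One of the intervals $(\tau^{1-j\beta},\tau^{1-(j+1)\beta}]$, $1\le j\le n^2+1$, contains no coordinate of $x$. Call it $(\rho,\rho']$. Let $I=\{l:x_l\le\rho\}$, which contains $k$, and let $t_*=\rho\rho'\le\tau$. By \eqref{eq:move} and Doob's inequality, the probability that either process meets some $F_l$ with $l\notin I$ before $t_*$ is at most $Ct_*/\rho'^2=C\tau^\beta$.

Let $N=\operatorname{span}\{v_l:l\in I\}$ and $\cK_I=\{y\in N:y_l\ge0\text{ for }l\in I\}$. This cone is pointed and has nonempty interior in $N$. Let $X,X'$ be the normal reflections in $\cK_I$ of the two driving paths projected onto $N$. Outside the exceptional event, the difference of the original processes equals $X'-X$ up to time $t_*$. Also, $|X_0|\le r_0:=C\rho$, with $C\ge1$.

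\textbf{Step 2:} [One scale] Let $G_1,\dots,G_m$ be the facets of $\cK_I$. Choose a piecewise linear path $y$ on $[0,1]$ as follows. On an initial interval it moves from $0$ into the interior. On the $l$-th of $m$ further intervals it moves to a relative interior point of $G_l$, rests there, and returns to the interior, meeting no other facet. Define $\omega$ by subtracting from $y$ the inward unit normal of $G_l$, gradually during the $l$-th rest. Then $y$ is the reflection of $\omega$.

Start two reflected paths in $\cK_I\cap B(0,2)$, with a common driving increment within distance $1$ of $A\omega$. By Lemma \ref{lem:lip}, both stay within a constant of $Ay$. For a large fixed $A$, both touch $G_l$ during the $l$-th interval, and they touch no other facet then. Their components normal to $G_l$ are one-dimensional reflections with the same increments, so they coincide once both have hit zero. Thus the $l$-th interval projects the difference of the paths orthogonally onto $\operatorname{span}G_l$. The normals of the facets span $N$, so the product of these projections has norm less than $1$. Both paths remain inside a fixed ball $B(0,A')$, with $A'>2$. For the projected Brownian motion with any drift of norm at most $1$, this event has probability bounded below.

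\textbf{Step 3:} [Iteration] Let $r_j=r_0A'^j$, and let $\varsigma_j$ be the first time that $|X|=r_j$. Let $J$ be maximal with $r_J\le\rho\tau^{-\beta/4}$, so that $J\ge c\log(1/\tau)$. The distance $|X'-X|$ never increases. Brownian scaling, Step 2 and the strong Markov property give $\E|X'-X|^2(\varsigma_J)\le(1-c)^J\delta^2$.

Before $\varsigma_J$, the drift of $|X|^2$ is at least $c$, and its reflection term vanishes. Hence $\E\varsigma_J\le Cr_J^2$ and $\PP(\varsigma_J>t_*)\le C\tau^{\beta/2}$. On the exceptional events the original processes are still within $\delta$ of each other, and their distance does not increase after $t_*$. The lemma follows.
\end{proof}

\subsection{Estimates against pseudomeasures}

Let $h\in C_c^\infty(B(x_0,1))$ and $f(t,x)=T_th(x)$. This function is continuous on $[0,1]\times\cK$. It solves $\partial_tf=\cA f$ in the interior, where $Z$ is a free Brownian motion. Fix a smooth probability density $\phi$ on $\cS$ with compact support in $\{1<y_k<2\ \forall k\}$. Following \cite{LZ}, put
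\[
f_\tau(t,x)=\int f(t,x+\tau y)\phi(y)\,dy,\qquad x\in O_\tau=\{x\in\cS:x_k>-\tau\ \forall k\}.
\]
Then $\partial_tf_\tau=\cA f_\tau$ on $O_\tau$. By \eqref{eq:move}, for $t\le1$,
\begin{equation}\label{eq:crude}
|\nabla^mf_\tau(t,x)|\le C_m\tau^{-m}\|h\|_\infty e^{-c|x-x_0|^2}.
\end{equation}
After a smooth cutoff that equals $1$ near $\cK$, the function $f_\tau(t)$ is a valid test function in \eqref{eq:BAR}.

\begin{lemma}\label{lem:pair}
Let $\Lambda$ be a pseudomeasure supported in $\cK$, and let $\tau$ be small.
\begin{enumerate}
\item[(a)] If $\Lambda$ is supported in $F_k$, then $\int_0^1|\ip\Lambda{\partial_kf_\tau(t)}|\,dt\le C_h\tau^{\alpha/2}$.
\item[(b)] $|\ip\Lambda{f_\tau(1)-f_{2\tau}(1)}|\le C\tau^{1/2}\|h\|_\infty$, with $C$ independent of $h$ and $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\tau^{\alpha/(4n^2)}$. We cover $\cK$ by few charts, in each of which the test function is small and smooth.

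\textbf{Step 1:} [Charts] Fix $x\in\cK$ and put $\rho_k=\min(x_k+\tau,1)$. Apply Gram--Schmidt to the $v_k$ in order of increasing $\rho_k$, skipping dependent vectors. This gives an orthonormal basis $o_1,\dots,o_d$ of $\cS$. Let $r_j$ be the value of $\rho_k$ for the vector that produced $o_j$. Then
\begin{align}
\ip{v_k}{o_j}\ne0&\ \Longrightarrow\ r_j\le\rho_k,\label{eq:G1}\\
|z_k|\le\rho_k\ \forall k&\ \Longrightarrow\ |\ip z{o_j}|\le Cr_j\ \forall j\qquad(z\in\cS).\label{eq:G2}
\end{align}
The second statement holds because $o_j$ is a combination of vectors $v_k$ with $\rho_k\le r_j$, and there are only finitely many orderings. The chart at $x$ is $w\mapsto x+z(w)$, where $z(w)=\kappa\sum_jw_jr_jo_j$ and $|w|\le C_1$. The constant $C_1$ is fixed in Step 2. By \eqref{eq:G1}, $|z(w)_k|\le C\kappa\rho_k$.

\textbf{Step 2:} [Partition of unity] Let $\ell(r)=r+\log r$. Choose $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. The functions
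\[
\chi_{\mathbf j}(x)=\prod_k\chi\big(\kappa^{-1}\ell(x_k+\tau)-j_k\big),\qquad\mathbf j\in\mathbb Z^{n^2},
\]
form a locally finite partition of unity on $O_\tau$. Only those whose support meets the support of $\Lambda$ matter. For each of them, choose a base point $x$ in the intersection.

If $x+z$ is also in the support of $\chi_{\mathbf j}$, then $|z_k|\le C\kappa\rho_k$ for all $k$. By \eqref{eq:G2}, the support lies inside the chart at $x$ once $C_1$ is large. Since $|\ell^{(m)}(r)|\le C_m\min(r,1)^{-m}$ for $m\ge1$, the derivatives of $\chi_{\mathbf j}$ in $w$ are bounded uniformly. Hence
\begin{equation}\label{eq:piece}
|\ip\Lambda{\chi_{\mathbf j}g}|\le C\,\|w\mapsto g(x+z(w))\|_{C^d}.
\end{equation}
At most $C\kappa^{-2n^2}=C\tau^{-\alpha/2}$ base points lie in any ball of radius $1/\kappa$. By \eqref{eq:crude}, the base points outside $B(x_0,1/\kappa)$ contribute $O(\tau\|h\|_\infty)$ in total, in both (a) and (b).

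\textbf{Step 3:} [Moving the starting point into the noise] Put $t_j=(\kappa r_j)^2$ and
\[
\gamma_w(t)=\kappa\sum_jw_jr_jo_j\min(t/t_j,1),\qquad\text{so that}\qquad\int_0^\infty|\dot\gamma_w|^2=|w|^2 .
\]
Let $x'\in\cS$ satisfy $x'_k\ge x_k+\tau$ for all $k$. Consider the event that $\sup_{t\le t_j}|W_t|\le\sqrt\kappa\,r_j$ for all $j$. Its probability is at least $1-Ce^{-c/\kappa}$. We claim that on this event
\begin{equation}\label{eq:shift}
Z_t^{x'+z(w)}(W)=Z_t^{x'}(W+\gamma_w)+z(w)-\gamma_w(t)\qquad\text{for all }t .
\end{equation}

Write $Z'=Z^{x'}(W+\gamma_w)$, and let $Z''$ be the right side of \eqref{eq:shift}. Suppose that $Z''_k(t)\ne Z'_k(t)$. Then $t<t_j$ for some $j$ with $\ip{v_k}{o_j}\ne0$, and so $r_j\le\rho_k$. Up to time $t_j$ we have $|\gamma_w|\le|w|\sqrt{t_j}$. Lemma \ref{lem:lip} thus gives $|Z'(t)-x'|\le C\sqrt\kappa\rho_k$. Also, $|Z''_k-Z'_k|\le C\kappa\rho_k$ by \eqref{eq:G1}. As $x'_k\ge\rho_k$, both coordinates are positive. So $Z''$ stays in $\cK$ and lies on the same facets as $Z'$ at all times. With the pushing processes of $Z'$, it solves the reflection problem from $x'+z(w)$. This proves \eqref{eq:shift}.

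Let $\mathcal E_w$ be the Cameron--Martin density of the shift $\gamma_w$. Its derivatives in $w$ of any fixed order are bounded in $L^2$, uniformly in $x$ and $\tau$. By \eqref{eq:shift},
\begin{equation}\label{eq:U}
\begin{gathered}
f(t,x'+z(w))=U(w,x')+O(\|h\|_\infty e^{-c/\kappa}),\\
U(w,x')=\E\big[h\big(Z_t^{x'}+z(w)-\gamma_w(t)\big)\mathcal E_w\big].
\end{gathered}
\end{equation}
By Cauchy--Schwarz, the derivatives of $U(w,x')-U(w,x'')$ in $w$, of order at most $2d$, are bounded by $C_h\|Z_t^{x'}-Z_t^{x''}\|_2$. Those of $U$ itself are bounded by $C_h$.

\textbf{Step 4:} [Part (a)] Here the base point has $x_k=0$. We have
\[
\partial_kf_\tau(t,x+z(w))=-\tau^{-1}\int f(t,x+\tau y+z(w))\,\partial_k\phi(y)\,dy .
\]
Replace $f$ by $U(w,x+\tau y)$. The error, as a function of $w$, is at most $C_h\tau^{-1}e^{-c/\kappa}$. By \eqref{eq:crude}, its $C^{2d}$ norm is at most $C_h\tau^{-2d-1}$. The interpolation inequality $\|g\|_{C^d}^2\le C\|g\|_\infty\|g\|_{C^{2d}}$ bounds its $C^d$ norm by $C_h\tau$.

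The main term equals
\[
\lim_{\delta\downarrow0}\int\delta^{-1}\big(U(w,x+\tau y+\delta v_k)-U(w,x+\tau y)\big)\phi(y)\,dy ,
\]
and the same holds for its derivatives in $w$. Its $C^d$ norm is at most $C_h\tau^\alpha$ for $t\ge\tau$, by Lemma \ref{lem:contr}. It is at most $C_h$ for all $t$, by Lemma \ref{lem:lip}. Summing \eqref{eq:piece} and integrating over $t$ proves (a).

\textbf{Step 5:} [Part (b)] The function $g=T_{1/2}h$ is Lipschitz with constant $C\|h\|_\infty$. To see this, start $Z,Z'$ from $y,y'$ with the same noise. Until they meet, add to $Z'$ the drift $2|y-y'|(Z-Z')/|Z-Z'|$. Reflection does not increase their distance, so they meet by time $1/2$. By Girsanov's theorem, the added drift costs relative entropy at most $C|y-y'|^2$. Pinsker's inequality gives the claim.

Now write $f(1,\cdot)=T_{1/2}g$, and use \eqref{eq:U} with $g$ in place of $h$ and $t=1/2$. Since $\gamma_w(1/2)=z(w)$, we get $U(w,x')=\E[g(Z_{1/2}^{x'})\mathcal E_w]$. No derivative of $g$ is needed, and $U(\cdot,x+\tau y)-U(\cdot,x+2\tau y)$ has $C^d$ norm at most $C\tau\|h\|_\infty$. The error in \eqref{eq:U} is handled by interpolation, as in Step 4. Summing \eqref{eq:piece} gives the bound $C\tau^{1-\alpha/2}\|h\|_\infty$, which proves (b).
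\end{proof}

\subsection{Behaviour at infinity}

\begin{lemma}\label{lem:finite}
Let $m$ be a positive Radon measure on $\cK$ such that $m\le mT_1$ and $m(B(x,1))\to0$ as $|x|\to\infty$. Then $m$ is finite.
\end{lemma}

\begin{proof}
Let $\cK^{(j)}$ be the union of the faces of dimension at most $j$. We prove by downward induction on $j$ that
\begin{equation}\label{eq:Hj}
m(B(x,1))\le Ce^{-c\dist(x,\cK^{(j)})}\qquad(x\in\cS).
\end{equation}
The case $j=d$ is clear, and the case $j=0$ proves the lemma. Assume \eqref{eq:Hj} for some $j\ge1$. Fix a face $F$ of dimension $j$, with span $E$. Let $I$ be the set of coordinates that vanish on $F$.

We first check that $(\Pi_Eb)_k>0$ for $k\notin I$. This is clear if $I$ is empty. Otherwise $I$ is a rectangle $I_1\times I_2$, because $\cK=\mathbf B\R_+^{2n}$. By \eqref{eq:P}, the vector $\sum_{k\in I}v_k$ equals a constant $c_I>0$ on $I$ and is strictly smaller off $I$. Hence $\Pi_E\one=\one-c_I^{-1}\sum_{k\in I}v_k$, and this is positive off $I$.

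For $z\in F$, put $R(z)=\min_{k\notin I}z_k$ and
\[
D_z=\{y:|\Pi_Ey-z|\le1,\ |y-\Pi_Ey|\le R(z)/8\}.
\]
Every other face of dimension at most $j$ lies in some $F_k$ with $k\notin I$. Therefore
\begin{equation}\label{eq:tube}
\dist(y,\cK^{(j)})\ge|y-\Pi_Ey|\qquad\text{for }y\in B(z,R(z)/2).
\end{equation}
Let $G(r)=\sup\{m(D_z):z\in F,\ R(z)\ge r\}$. By \eqref{eq:Hj}, \eqref{eq:tube} and dominated convergence, $G(r)\to0$ as $r\to\infty$.

Let $R=R(z)$ be large, and let $t=\lfloor\delta R\rfloor$ for a small fixed $\delta$. Since $m\le mT_t$,
\[
m(D_z)\le\E\,m\{y:Z_t^y\in D_z\}.
\]
Write $W^*=\sup_{t'\le t}|W_{t'}|$. By \eqref{eq:move}, the set on the right has $m$-mass at most $C(R+W^*)^d$. So the event $W^*>\delta t$ contributes at most $Ce^{-cR}$.

Suppose that $W^*\le\delta t$ and $Z_t^y\in D_z$. Then the whole path lies in $B(z,R/4)$. It is pushed only by vectors $v_k$ with $k\in I$, which are orthogonal to $E$. Consequently,
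\[
|\Pi_Ey-z'|\le1,\qquad\text{where }z'=z+t\Pi_Eb-\Pi_EW_t .
\]
For small $\delta$, we have $z'\in F$ and $R(z')\ge(1+c)R$. Either $y\in D_{z'}$, or $y\in B(z,R/4)$ and $|y-\Pi_Ey|>R/8$. Points of the second kind have mass at most $Ce^{-cR}$, by \eqref{eq:Hj} and \eqref{eq:tube}. We conclude that $G(r)\le G((1+c)r)+Ce^{-cr}$ for large $r$. Iterating and using $G(\infty)=0$ gives $G(r)\le Ce^{-cr}$.

Finally, let $r=\dist(x,\cK^{(j-1)})$ be large, and let $\delta'$ be small. If $\dist(x,\cK^{(j)})\ge\delta'r$, apply \eqref{eq:Hj}. Otherwise, a nearest point $z$ of $\cK^{(j)}$ lies in the relative interior of a $j$-dimensional face $F$. Then $z=\Pi_Ex$ and $R(z)\ge c\dist(z,\cK^{(j-1)})\ge cr/2$. For small $\delta'$ this gives $B(x,1)\subset D_z$. So \eqref{eq:Hj} holds for $j-1$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\textbf{Step 1:} [Invariance] Insert $f_\tau(t)$ in \eqref{eq:BAR} and integrate over $t\in[0,1]$. By Lemma \ref{lem:pair}(a), $\ip\mu{f_\tau(1)-f_\tau(0)}\to0$. Since $f_\tau(0)$ is a mollification of $h$,
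\begin{equation}\label{eq:inv}
\ip\mu h=\lim_{\tau\to0}\ip\mu{f_\tau(1)}.
\end{equation}
Summing Lemma \ref{lem:pair}(b) over dyadic scales gives
\[
|\ip\mu h-\ip\mu{f_\tau(1)}|\le C\tau^{1/2}\|h\|_\infty .
\]
The Fourier transform of $\mu$ is bounded, so $\mu=(1-\nabla\cdot\nabla)^dg$ for some $g\in L^2$. By \eqref{eq:crude},
\[
|\ip\mu h|\le\|h\|_\infty\Big(C\tau^{1/2}+C_\tau\int|g(x)|e^{-c|x-x_0|^2}dx\Big).
\]
Thus $\mu$ is a complex Radon measure. Letting $|x_0|\to\infty$ and then $\tau\to0$ shows that $|\mu|(B(x_0,1))\to0$. Dominated convergence in \eqref{eq:inv} gives $\mu=\mu T_1$, and hence $|\mu|\le|\mu|T_1$.

\textbf{Step 2:} [Identification of $L$] By Lemma \ref{lem:finite}, $\mu$ is finite. By Lemma \ref{lem:erg}, $\mu=\mu T_t\to\mu(\cK)\pi_0$ along integer times. So $L=\mu(\cK)L^0$.

\textbf{Step 3:} [Identification of $PM$] Subtracting a multiple of $(L^0,M^0)$, we may assume that $\mu=0$. Then $\mathbf m=\sum_kv_km_k$ satisfies $\ip{\mathbf m}{\nabla g}=0$ for all test functions $g$.

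Suppose that $\mathbf m\ne0$. Choose a face $F$ of largest dimension whose relative interior contains a point $x$ of the support of $\mathbf m$, and let $E=\operatorname{span}F$. Near $x$, the distribution $\mathbf m$ is supported in $E$. It takes values in the complexification of $E^\perp$, since $m_k$ vanishes near $x$ unless $F\subset F_k$.

Let $e\in\cS\cap E^\perp$ and $l(y)=\ip ey$, and let $g$ be supported near $x$. Then
\[
0=\ip{\mathbf m}{\nabla(lg)}=\ip{e\cdot\mathbf m}g+\ip{\mathbf m}{l\nabla g}.
\]
In the last term we may replace $l$ by $l\zeta(l/\delta)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. This function is the Fourier transform of a measure of total variation $O(\delta)$, so the last term is zero. Thus $e\cdot\mathbf m=0$ near $x$ for every such $e$, a contradiction. Hence $\mathbf m=0$, which says that $PM=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{app:limit}

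\begin{proof}
\textbf{Step 1:} [A tail bound] Put $R=|q_\||$. Squaring \eqref{eq:proj} and using $\ip{q^+}u=0$ gives
\begin{equation}\label{eq:square}
(R^+)^2=|q_\|+P(a-s)|^2-|Pu|^2-2\ip{q_\perp^+}u .
\end{equation}
Increments are bounded and $\ip bq\ge R/n$. Hence
\[
\E[(R^+)^2-R^2\mid q]\le-2\eps R/n+C(1+|q_\perp|).
\]
So the drift of $R$ is at most $-\eps/(2n)$ when $\eps R\ge C_1(1+|q_\perp|)$, for a suitable $C_1$.

Let $g(r)=\int_0^re^{\gamma\eps\min(r',A)}dr'$. This function is Lipschitz, so $\E[g(R^+)-g(R)]=0$. Moreover, $g(R^+)-g(R)\le g'(R)(R^+-R+C\gamma\eps)$. For small $\gamma$, weak SSC therefore gives
\[
\frac\eps{4n}\E g'(R)\le C\,\E e^{\gamma C_1(1+|q_\perp|)}\le C/\eps .
\]
Letting $A\to\infty$, we get $\E e^{\gamma\eps R}\le C\eps^{-2}$.

\textbf{Step 2:} [Coupling] We first compare $\eps q$ with the stationary law $\pi'$ of the process $Z$ with variances $\sigma_k^2(\eps)$. Let $t_\eps=\lceil A_p\log(1/\eps)\rceil$ and $N=\lceil t_\eps/\eps^2\rceil$. Run the switch in stationarity, and interpolate $X(t)=\eps q_\|(t/\eps^2)$ linearly. Let $S$ be the interpolated partial sums of $a(t)-\lambda$. By \eqref{eq:proj}, $X$ satisfies the hypotheses of Lemma \ref{lem:lip} on $[0,t_\eps]$, with
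\[
\xi(t)=X(0)+\eps PS(t/\eps^2)-bt,\qquad\delta=\eps\max_{t\le N}|q_\perp(t)|.
\]
Weak SSC and a union bound give $\|\delta\|_p\le C_p\eps\log(1/\eps)$.

We use Sakhanenko's theorem \cite[Theorem 1]{Zai}. Suppose that independent centered variables $\zeta_i$ satisfy $\beta\E|\zeta_i|^3e^{\beta|\zeta_i|}\le\E\zeta_i^2$. Then they can be coupled with independent centered Gaussians of the same variances so that the largest difference $D$ of partial sums satisfies
\[
\E e^{c\beta D}\le1+\beta\Big(\sum_i\E\zeta_i^2\Big)^{1/2},
\]
with $c$ absolute. For each queue, the hypothesis holds with $\beta=1/(2a_{\max})$. Filling in the Gaussian walks with Brownian bridges, we obtain a Brownian motion $W$, independent of $q(0)$, such that
\[
\Big\|\sup_{t\le t_\eps}|\eps PS(t/\eps^2)-W_t|\Big\|_p\le C_p\eps\log(1/\eps).
\]
Start $Z$ from $X(0)+\eps|q_\perp(0)|\one\in\cK$, and drive it by $W$. Lemma \ref{lem:lip} gives $\|X(t_\eps)-Z_{t_\eps}\|_p\le C_p\eps\log(1/\eps)$. Also, $X(t_\eps)$ is within $\delta+C\eps$ of $\eps q(N)$.

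\textbf{Step 3:} [Mixing] For probability measures, $\cW_p^p(\rho,\rho')\le2^{p-1}\int|y|^p\,|\rho-\rho'|(dy)$. By Step 1 and Lemma \ref{lem:erg},
\[
\cW_p^p(Z_{t_\eps},\pi')\le C_p\eps^{-3}e^{-c't_\eps}\le\eps^p
\]
if $A_p$ is large. Thus $\cW_p(\eps q,\pi')\le C_p\eps\log(1/\eps)$.

To compare $\pi'$ with $\pi_0$, suppose that $\Delta_\eps>0$. Start the two reflected processes at $0$, and build their noises from the same standard Brownian motions. Run them for time $t=\lceil A_p\log(1/\Delta_\eps)\rceil$. By Lemma \ref{lem:lip}, their $L^p$ distance is at most $C_p\Delta_\eps\sqrt t$. By Lemma \ref{lem:erg}, each is within $C_p\Delta_\eps$ of its stationary law in $\cW_p$. This proves the upper bound.

\textbf{Step 4:} [Lower bound] We have $\eps q_{11}\in\eps\mathbb Z$, while $x_{11}$ has a density under $\pi_0$. Hence
\[
\cW_p(\eps q,\pi_0)\ge\int\dist(x_{11},\eps\mathbb Z)\,d\pi_0=\big(\tfrac14+o(1)\big)\eps .\qedhere
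\]
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{app:exp}

\begin{proof}[Proof of part (a)]
Let $\varphi$ be the stated density. Then $\varphi\cA g=\frac{\sigma^2}2\operatorname{div}(\varphi\nabla g)$. By the divergence theorem, the transforms of $\varphi\,dx$ and of the surface measures $\frac{\sigma^2}{2|v_k|}\varphi\,dS$ on $F_k$ solve \eqref{eq:FE}. They are admissible, so Theorem \ref{thm:unique} gives $\pi_0=\varphi\,dx$.

The cones $\{\mathbf Bw:w\ge0,\ w_l=0\}$ with $l\le n$ tile $\cK$, and so do those with $l>n$. By symmetry, each has mass $1/n$. Since $\ip b{\mathbf Bw}=\sum_lw_l$, on each cone the remaining $2n-1$ coordinates of $w$ are independent exponentials of mean $\sigma^2/2$. So $\pi_0$ is the uniform mixture of these $2n$ laws. By memorylessness, this mixture is the law of $\mathbf B(\Upsilon_l-\min_{l'}\Upsilon_{l'})_l$.
\end{proof}

\begin{proof}[Proof of part (b)]
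\textbf{Step 1:} [Choosing a face] For distinct queues $k,l$ in the same row or column, put
\[
D_{kl}=2\Gamma_{kl}-\tfrac{n-1}{2n-1}(\Gamma_{kk}+\Gamma_{ll}).
\]
Write $\sigma_{ij}^2=\bar\sigma^2+\mathsf r_i+\mathsf c_j+\mathsf z_{ij}$, where $\mathsf r$, $\mathsf c$ and all rows and columns of $\mathsf z$ sum to zero. By \eqref{eq:P},
\[
n^2\Gamma_{ij,i'j'}=n\delta_{ii'}(\bar\sigma^2+\mathsf r_i)+n\delta_{jj'}(\bar\sigma^2+\mathsf c_j)-\bar\sigma^2+\mathsf z_{ij'}+\mathsf z_{i'j}.
\]
Hence, for $j\ne j'$,
\[
n(2n-1)D_{ij,ij'}=2n\mathsf r_i+2(\mathsf z_{ij}+\mathsf z_{ij'})-(n-1)(\mathsf c_j+\mathsf c_{j'}).
\]
These numbers sum to zero, as do their analogues for columns. If none is positive, then all vanish. Summing over $j\ne j'$ then gives $\mathsf r=0$, and likewise $\mathsf c=0$. It follows that $\mathsf z_{ij}+\mathsf z_{ij'}=0$ for all $j\ne j'$, which forces $\mathsf z=0$ when $n\ge3$. So unequal variances give a pair with $D_{kl}>0$.

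\textbf{Step 2:} [A harmonic function] Take $x^*$ in the relative interior of $F_k\cap F_l$, and a ball $U$ around it whose closure meets no other facet. Transform $(x_k,x_l)$ linearly so that its Brownian part is standard. The quadrant becomes a wedge of angle $\xi\in(0,\pi)$. Let $\vartheta_1,\vartheta_2$ be the angles between the reflection directions and the inward normals, counted positive towards the vertex.

Scale each reflection direction to have unit normal component. Its product with the unit normal of the other side is then $-\cos\xi-\tan\vartheta_i\sin\xi$. In the original coordinates, the two products are $\frac{n-1}{2n-1}(\Gamma_{kk}/\Gamma_{ll})^{\pm1/2}$, and $-\cos\xi=\Gamma_{kl}/\sqrt{\Gamma_{kk}\Gamma_{ll}}$. Adding the two products gives
\[
D_{kl}=\sqrt{\Gamma_{kk}\Gamma_{ll}}\,(\tan\vartheta_1+\tan\vartheta_2)\sin\xi .
\]
Thus $\beta=(\vartheta_1+\vartheta_2)/\xi>0$. In polar coordinates, let $\Psi=r^\beta\cos(\beta\vartheta-\vartheta_1)$, as in \cite{VW}. This function is harmonic and comparable to $r^\beta$. Its derivative along the reflection direction vanishes on each side.

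\textbf{Step 3:} [Contradiction] Suppose that $\pi_0$ has a bounded density. Choose a smooth convex $g_\delta$ that vanishes on $[0,\delta]$, has slope $1$ on $[2\delta,\infty)$, and satisfies $g_\delta''\le C/\delta$. Let $\varsigma$ be the minimum of $1$ and the exit time from $U$, and put
\[
A_\delta(t)=\tfrac12\int_0^{t\wedge\varsigma}g_\delta''(\Psi)|\nabla\Psi|^2(Z_{t'})\,dt',
\]
with the gradient taken in the wedge. The integrand is $O(\delta^{1-2/\beta})$, and it is supported on a subset of $U$ of volume $O(\delta^{2/\beta})$. So $\E_{\pi_0}A_\delta(1)=O(\delta)$.

Fix a small $\rho>0$. Condition $Z_0\sim\pi_0$ on a small neighborhood of $x^*$ on which $\Psi\le\rho$. This is possible because $\pi_0$ has full support. Remove the drift on $[0,1]$ by an equivalent change of measure, and call the result $\PP'$. Then $A_\delta(1)\to0$ in $\PP'$-probability, and $g_\delta(\Psi(Z_{t\wedge\varsigma}))-A_\delta(t)$ is a $\PP'$-martingale. Stop it when $A_\delta$ reaches $\rho$, and let $\delta\to0$. This gives $\E'\Psi(Z_\varsigma)\le2\rho$.

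On the other hand, by Lemma \ref{lem:lip}, $Z$ stays in $U$ and ends near a fixed interior point with $\PP'$-probability bounded below, independently of $\rho$. So $\E'\Psi(Z_\varsigma)\ge c$. This is a contradiction for small $\rho$.

Finally, suppose that $\pi_0$ is a piecewise affine image of independent exponentials. It charges no hyperplane, so every piece of positive probability maps onto $\cS$. A surjective affine image of independent exponentials has a bounded density. With finitely many pieces, $\pi_0$ would have one too.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

\begin{proof}
Here $\nu=b$ and all variances are equal. Let $\delta\in(0,1/n)$ be small, depending only on $n$, and let $D$ be large. Put
\[
\beta(q)=\big(D\log(1+\delta|q|/D)-\delta q_{11}\big)^+,\qquad\tilde q=q+\beta(q)e_{11}.
\]
The policy chooses a schedule that maximizes $\ip{\tilde q}s$. The function $\beta$ is $2\delta$-Lipschitz. Also, $\beta(q)<\max_kq_k$ for $q\ne0$, so the switch drains in the absence of arrivals. The chain therefore has a single closed class, which is aperiodic.

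\textbf{Step 1:} [Stability] We have $\ip qs\ge\ip q\nu-\beta(q)$ and $\beta(q)\le C\sqrt{|q|}$. So the drift of $|q|^2$ is at most $-\eps|q|/n+C/\eps$. By Foster's criterion, the chain is positive recurrent and $\E|q|\le C\eps^{-2}$. Hence
\begin{equation}\label{eq:beta}
\E e^{\beta(q)/D}\le C\eps^{-2}.
\end{equation}

\textbf{Step 2:} [Collapse of $\tilde q$] Let $\mathcal C_r=\{z\ge0:z+re_{11}\in\cS\}$. For $y\ge0$, put $w=(y+re_{11})_\perp$. Then $y-w+|w|\one\in\mathcal C_r$, so
\[
|w|\le\dist(y,\mathcal C_r)\le(n+1)|w| .
\]
In particular, $\mathcal C_r$ is $(n+1)$-Lipschitz in $r$ for the Hausdorff distance.

Let $V=\dist(q,\mathcal C_{\beta(q)})$, attained at $z$, and suppose $V>0$. The matrix $\nu+\tilde q_\perp/(n|\tilde q_\perp|)$ is doubly stochastic, and $s$ maximizes $\ip{\tilde q_\perp}\cdot$ over such matrices. Therefore
\[
\ip{q-z}{\nu-s}=\ip{\tilde q_\perp}{\nu-s}\le-\frac V{n(n+1)} .
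\]
Since $z\ge0$, we have $|q^+-z|\le|q+a-s-z|$. Also, $|a-s|\le n$ and $|q^+-q|\le n$. It follows that
\[
\E[V^+-V\mid q]\le-\frac1{n(n+1)}+\eps+\frac{n^2}{2V}+2\delta n(n+1).
\]
Fix $\delta$ so that the last term is at most half of $1/(n(n+1))$. A function with bounded increments, and with drift bounded away from zero and negative above a fixed level, has a stationary exponential moment controlled by these three bounds \cite{Hajek}. Thus
\begin{equation}\label{eq:V}
\E e^{c_1V}\le C_1,\qquad\text{with $c_1,C_1$ independent of $D$.}
\end{equation}

\textbf{Step 3:} [SSC] Since $|q_\perp|\le V+\beta(q)$, the bounds \eqref{eq:beta} and \eqref{eq:V} give weak SSC. So Theorem \ref{thm:limit} applies. Outside an event of probability $O(\eps^4)$, we have $|q|\le\eps^{-6}$ and $|q_\perp|\le\eps^{-1/2}$. There, $\beta(q)\le C\log(1/\eps)$, and $\beta(q)>0$ forces $q_{11}\le C\log(1/\eps)$.

By Theorem \ref{thm:exp}(a), $x_{11}$ has a bounded density under $\pi_0$. Hence
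\[
\PP(\beta(q)>0)\le C\eps^4+\pi_0\{x_{11}\le2\sqrt\eps\}+\eps^{-1/2}\cW_1(\eps q,\pi_0)\le C\eps^{1/3}.
\]
For $\theta=1/(12D)$, Cauchy--Schwarz, Jensen and \eqref{eq:beta} give
\[
\E e^{\theta\beta(q)}\le1+C\eps^{1/6}\eps^{-2\theta D}\le C .
\]
Together with \eqref{eq:V}, this proves SSC.

\textbf{Step 4:} [Boundary measures] Define $\eta_k^\eps=\eps^{-1}\E[u_k1\{\eps q_\|^+\in\cdot\}]$. By stationarity, these measures have total mass $n$. Let $(\eta_k')$ be a vague subsequential limit. By SSC, $\eta_k'$ is supported in $F_k$. For $g\in C_c^\infty(\cS)$, Taylor expansion of $\E g(\eps q_\|^+)=\E g(\eps q_\|)$ using \eqref{eq:proj} gives
\[
\E\cA g(\eps q_\|)+\sum_k\int\partial_kg\,d\eta_k^\eps=O(\eps).
\]
So $(\pi_0,(\eta_k'))$ satisfies \eqref{eq:BAR}. By truncation, its transforms are an admissible solution of \eqref{eq:FE}.

Let $\bar\eta_k$ be the surface measures in the proof of Theorem \ref{thm:exp}(a). Theorem \ref{thm:unique} gives $\sum_kv_k\eta_k'=\sum_kv_k\bar\eta_k=\sum_kv_k\eta_k$. Pairing with $\one$ shows that $\sum_k\eta_k'=\sum_k\bar\eta_k$, a measure of mass $n$. This measure charges no intersection of two facets, so $\eta_k'=\bar\eta_k$. No mass escapes, and thus $\eta_k^\eps\to\bar\eta_k$ weakly. By symmetry, each $\bar\eta_k$ has mass $1/n$.

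If $u_{11}=1$, then $q_{11}^+=0$, so $\beta(q^+)\ge D\log(1+\delta|q_\|^+|/D)$. Since $\bar\eta_{11}$ has no atom at $0$,
\[
\E[\beta(q^+)u_{11}]\ge(D/n-o(1))\,\eps\log(1/\eps).
\]
For $k\ne(1,1)$, Step 3 and $\bar\eta_k\{x_{11}=0\}=0$ give
\[
\E[\beta(q^+)u_k]\le C\eps\log(1/\eps)\,\eta_k^\eps\{x_{11}\le2\sqrt\eps\}+O(\eps^{3/2})=o(\eps\log(1/\eps)).
\]

\textbf{Step 5:} [The mean] Since $\E|q|<\infty$, the increment of $|q_\||^2$ is integrable and has mean zero. We have $\E|Pu|^2\le n\eps$ and $\E|P(a-s)|^2=d\sigma^2+O(\eps)$. By Theorem \ref{thm:exp}(a), $\int\ip bx\,d\pi_0=d\sigma^2/2$. So \eqref{eq:square} yields
\[
\E\ip b{\eps q}-\int\ip bx\,d\pi_0=O(\eps)-\E\ip{\tilde q_\perp^+}u+\E\big[\beta(q^+)\ip{(e_{11})_\perp}u\big].
\]
Split the middle term at $V^+=(2/c_1)\log(1/\eps)$, and use \eqref{eq:V} and $\E\ip\one u=n\eps$. This bounds its absolute value by $C_2\eps\log(1/\eps)$, with $C_2$ independent of $D$.

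The $(1,1)$ entry of $(e_{11})_\perp$ is $(1-1/n)^2$. By Step 4, the last term is at least $\big((1-1/n)^2D/n-o(1)\big)\eps\log(1/\eps)$. Choose $D$ with $(1-1/n)^2D/n\ge C_2+2$. Since $|b|=1$, the left side is a lower bound for $\cW_1(\eps q,\pi_0)$, and the theorem follows.
\end{proof}

\end{document}
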